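\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\JS}{\mathcal Z}
\newcommand{\sn}{\mathfrak n}
\newcommand{\sm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Approximately inner flip without strict comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
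The K-theoretic characterization of approximately inner flip in the UCT class is extended from C*-algebras with strict comparison to a class containing all those with finite radius of comparison, with real rank zero, or without traces.
Every admissible K-theory is realized by an algebra in this class that has approximately inner flip and is not $\JS$-stable.
In particular, $\JS$ and $\mathcal O_2$ are tensor squares of algebras that are not $\JS$-stable, which answers two questions of Tikuisis.
Without any regularity hypothesis the characterization is false, even for algebras with the Elliott invariant of $\JS$.
\end{abstract}

\maketitle

\section{Introduction}

Effros and Rosenberg \cite{ER} proved that a unital C*-algebra with approximately inner flip is simple and nuclear and has at most one trace.
Tikuisis \cite{Ti} found the further restrictions that come from K-theory, assuming the Universal Coefficient Theorem (UCT).
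In the corrected form due to Enders, Schemaitat and Tikuisis \cite{EST}, they say that $(K_0(A),K_1(A))$ is isomorphic to
\begin{equation}
\label{eq:List}
(0,\ \Q_\sm/\Z) \qquad\text{or}\qquad (\Q_\sn,\ \Q_\sm/\Z),
\end{equation}
where $\sm,\sn$ are supernatural numbers, $\sm$ is of infinite type, and $\sm$ divides $\sn$.
The main theorem of those papers is that, when $A$ has strict comparison, these necessary conditions are sufficient, and $A$ is then one of an explicit list of algebras.

For infinite dimensional algebras of this kind, strict comparison is the same as $\JS$-stability \cite{MS:comp} (this is now known for all trace spaces, see \cite{EHSSTW}).
So the theorem is confined to classifiable algebras.
Since strongly self-absorbing algebras are automatically $\JS$-stable \cite{Wi:ssa}, it was conceivable that no other examples exist.
Tikuisis asked whether an algebra with approximately inner flip can fail to be $\JS$-stable, and whether this can happen even when its tensor square is strongly self-absorbing \cite[Question 2.4]{Ti}.
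(Matrix algebras are of course to be excluded.)

This article takes the characterization beyond the classifiable case.
The following are shown, for separable unital C*-algebras in the UCT class.
\begin{enumerate}
\item Strict comparison can be replaced by a weak divisibility property of the unit. Finite radius of comparison is enough, as is real rank zero, and in the traceless case nothing need be assumed (Theorem \ref{thm:Main}).
\item For every infinite dimensional $B$ on the list of \cite{EST}, there is an algebra $A$ with asymptotically inner flip that is not $\JS$-stable and satisfies $A\otimes\JS\cong B$ and $A\otimes A\cong B\otimes B$ (Theorem \ref{thm:Examples} (i)). Both questions of Tikuisis therefore have positive answers, in the stably finite case as well as the infinite case.
\item For every finite such $B$, there is also an algebra $A$ with $A\otimes\JS\cong B$ whose flip is not approximately inner (Theorem \ref{thm:Examples} (ii)). So the hypothesis in (i) cannot simply be deleted.
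\end{enumerate}

Behind (i) is the fact that $A\otimes A$ may be $\JS$-stable when $A$ is not.
Instances of this are Kirchberg's theorem on purely infinite tensor products \cite[Theorem 4.1.10]{Ro:book} and a theorem of Elliott and Niu on tensor products of crossed products \cite{EN}.
For infinite tensor powers, a general result has recently been announced in \cite{OAI}.

The examples use Villadsen's Euler class obstruction \cite{Vi}.
Toms \cite{To:class} showed that this kind of obstruction can be invisible to the Elliott invariant, but his algebra has many traces.
Villadsen's algebras in \cite{Vi} have a unique trace, but their K-theory is far too large for \eqref{eq:List}.
Our main construction keeps Villadsen's bundles only as quotients of the building blocks, and cancels their K-theory by a pull-back in the spirit of \cite{El,Ra}.
The infinite examples adapt R\o rdam's method from \cite{Ro:finite} (see \cite{Su,MZ} for other developments of it) to Toeplitz--Pimsner algebras, which we use to control K-theory as Kumjian did in \cite{Ku}.

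The results are stated in Section \ref{sec:Results}.
Section \ref{sec:Tensor} treats $\JS$-stability of tensor products, and Theorem \ref{thm:Main} is deduced in Section \ref{sec:Suff}.
The finite and infinite examples are built in Sections \ref{sec:Finite} and \ref{sec:Infinite}, and Section \ref{sec:Roots} collects the consequences.

\subsection{Notation}

Tensor products are minimal, traces are tracial states, and $\JS$ is the Jiang--Su algebra \cite{JS}.
A separable unital C*-algebra $A$ has \textbf{approximately} (respectively \textbf{asymptotically}) \textbf{inner flip} if the automorphism $a\otimes b\mapsto b\otimes a$ of $A\otimes A$ is the point-norm limit of $\mathrm{Ad}(u_t)$ for a sequence (respectively a continuous path) of unitaries $u_t\in A\otimes A$.
For a supernatural number $\sn$, $\Q_\sn$ is the group of rationals whose denominators divide $\sn$.
We say that $\sn$ is of infinite type if $\sn^2=\sn$; this includes $\sn=1$.

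Cuntz subequivalence is written $\precsim$, and $[a]$ is the class of $a$ in the Cuntz semigroup $\Cu(A)$.
The map $[a]\otimes[b]:=[a\otimes b]$ is additive and order preserving in each variable.
For a (quasi)trace $\tau$, put $d_\tau(a):=\lim_k\tau(a^{1/k})$.
We say that $A$ has \textbf{$r$-comparison} if $a\precsim b$ whenever $a,b$ are positive matrices over $A$, $b$ is full, and $d_\tau(a)+r<d_\tau(b)$ for all normalized quasitraces $\tau$.
The infimum of such $r$ is the \textbf{radius of comparison}, and strict comparison is $0$-comparison.
On nuclear algebras, quasitraces are traces \cite{Ha}.

We call the unit of $A$ \textbf{boundedly divisible} if there is $C\in\N$ such that, for infinitely many $k\in\N$, some $x\in\Cu(A)$ satisfies
\begin{equation}
\label{eq:BD}
[1]\leq kx\leq C[1].
\end{equation}
This holds whenever the asymptotic divisibility number of Robert and R\o rdam \cite{RR} is finite.

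\section{The main results}
\label{sec:Results}

We call a C*-algebra \textbf{classifiable} if it is simple, separable, unital, nuclear, $\JS$-stable and in the UCT class.
Those with no trace are Kirchberg algebras, and are determined by $(K_0,[1],K_1)$ \cite[Chapter 8]{Ro:book}.
Those with a unique trace are determined by $(K_0,[1],K_1)$ and the state that the trace induces on $K_0$, by \cite[Corollary 6.2]{MS:dr} and \cite{TWW}.

Following \cite{Ti}, let $\mathcal E_{\sn,1,\sm}$ be the classifiable algebra with a unique trace and $(K_0,[1],K_1)=(\Q_\sn,1,\Q_\sm/\Z)$.
Let $\mathcal F_{1,\sm}$ be the one with no trace and $(K_0,K_1)=(0,\Q_\sm/\Z)$.
We consider the algebras
\begin{equation}
\label{eq:Algebras}
\mathcal E_{\sn,1,\sm},\qquad \mathcal E_{\sn,1,\sm}\otimes\mathcal O_\infty,\qquad \mathcal F_{1,\sm},
\end{equation}
with $\sm,\sn$ as in \eqref{eq:List}.
Classifiable algebras have strict comparison \cite{Ro:Z} and are infinite or quasidiagonal \cite{TWW}, so the known result applies to them.

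\begin{thm}[{\cite[Theorem 2.2]{Ti}, as corrected in \cite[Theorem 1.3]{EST}}]
\label{thm:Known}
For a classifiable C*-algebra $B$, the following are equivalent: $B$ has approximately inner flip; $B$ has asymptotically inner flip; $B$ has at most one trace and K-theory as in \eqref{eq:List}; $B$ is stably isomorphic to one of the algebras \eqref{eq:Algebras}.
\end{thm}

We extend this as follows.

\begin{thm}
\label{thm:Main}
Let $A$ be a separable unital C*-algebra in the UCT class that satisfies at least one of these conditions:
\begin{itemize}
\item[(a)] $A$ has finite radius of comparison;
\item[(b)] $A$ has no trace;
\item[(c)] $A$ has real rank zero;
\item[(d)] $\JS$ embeds unitally in $A$;
\item[(e)] the unit of $A$ is boundedly divisible.
\end{itemize}
Then the following are equivalent.
\begin{enumerate}
\item $A$ has approximately inner flip;
\item $A$ has asymptotically inner flip;
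\item $A$ is simple and nuclear, has at most one trace, and has K-theory as in \eqref{eq:List};
\item $A\otimes\JS$ is stably isomorphic to one of the algebras \eqref{eq:Algebras}.
\end{enumerate}
If they hold and $A$ is infinite dimensional, then $A\otimes A$ is classifiable.
\end{thm}

The next theorem shows that $A\otimes\JS$ cannot be replaced by $A$ in (iv), and that (iii) does not imply (i) in general.

\begin{thm}
\label{thm:Examples}
Let $B$ be a classifiable C*-algebra with approximately inner flip.
\begin{enumerate}
\item There is a simple, separable, unital, nuclear C*-algebra $A$ in the UCT class that is not $\JS$-stable, has asymptotically inner flip, and satisfies
\[ A\otimes\JS\cong B\qquad\text{and}\qquad A\otimes A\cong B\otimes B. \]
If $B$ is finite, $A$ can be chosen approximately subhomogeneous (ASH), with finite but arbitrarily large radius of comparison.
\item If $B$ is finite, there is a simple, separable, unital ASH algebra $A'$ with $A'\otimes\JS\cong B$ that does not have approximately inner flip.
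\end{enumerate}
\end{thm}

The implications (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii) $\Leftrightarrow$ (iv) of Theorem \ref{thm:Main} need none of (a)--(e).
Thus the only implication left undecided for arbitrary $A$ in the UCT class is (i) $\Rightarrow$ (ii).
By Proposition \ref{prop:Transfer}, it would follow from a positive answer to the next question, which is not settled here.

\begin{question}
Let $A$ be separable, unital and infinite dimensional, with approximately inner flip. Must $A\otimes A$ be $\JS$-stable?
\end{question}

\section{\texorpdfstring{$\JS$}{Z}-stability of tensor products}
\label{sec:Tensor}

The UCT is not used in this section.
We begin with two known facts.

\begin{lemma}
\label{lem:Standard}
Let $A$ be simple, separable, unital, nuclear and infinite dimensional, with a unique trace $\tau$.
\begin{enumerate}
\item For each finite $F\subset A$, $\epsilon>0$ and $k\in\N$, there is a c.p.c.\ order zero map $\phi:M_k\to A$ with $d_\tau(1-\phi(1))<\epsilon$ and $\|[\phi(y),a]\|\leq\epsilon\|y\|$ for $y\in M_k$, $a\in F$.
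\item If $a,b\in A_+$, $d_\tau(a)<d_\tau(b)$ and $\delta>0$, then $k[(a-\delta)_+]\leq k[b]$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By \cite[Lemma 3.3]{MS:comp}, there is an asymptotically central sequence of c.p.c.\ order zero maps $\phi_n:M_k\to A$ with $\tau(1-\phi_n(1))\to0$.
Apply order zero functional calculus with $g(t)=\min(2t,1)$.
The maps $g(\phi_n)$ are still asymptotically central, and $d_\tau(1-g(\phi_n)(1))\leq2\tau(1-\phi_n(1))$.

(ii): The lower semicontinuous regularization of any normalized dimension function $d$ on $A$ comes from a quasitrace \cite{BH}, and so equals $d_\tau$.
Hence $d((a-\delta)_+)\leq d_\tau(a)<d_\tau(b)\leq d(b)$.
As $b$ is full, the claim follows from \cite[Proposition 2.1]{OPR}.
\end{proof}

\begin{thm}
\label{thm:Tensor}
Let $A$ and $B$ be simple, separable, unital, nuclear C*-algebras.
Suppose that $A$ is infinite dimensional with a unique trace $\tau$, and that the unit of $B$ is boundedly divisible.
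Then $A\otimes B$ is $\JS$-stable.
\end{thm}

\begin{proof}
By a theorem of Hirshberg and Orovitz \cite[Theorem 4.1]{HO}, it is enough to show that $A\otimes B$ is tracially $\JS$-absorbing.
That is, given a finite set $G\subset A\otimes B$, $\epsilon>0$, $n\in\N$ and $0\neq z\in(A\otimes B)_+$, we need a c.p.c.\ order zero map $\psi:M_n\to A\otimes B$ such that $1-\psi(1)\precsim z$ and $\|[\psi(y),g]\|\leq\epsilon\|y\|$ for $y\in M_n$, $g\in G$.

Kirchberg's slice lemma \cite[Lemma 4.1.9]{Ro:book} gives nonzero $a_0\in A_+$ and $b_0\in B_+$ with $a_0\otimes b_0\precsim z$.
Let $C$ be the constant in \eqref{eq:BD} for $B$, and choose $N$ with $[1_B]\leq N[b_0]$.
By Glimm's halving lemma, there is a nonzero $a_1\in A_+$ with $CN[a_1]\leq[a_0]$.

Approximate $G$ by sums of elementary tensors and use Lemma \ref{lem:Standard} (i).
This gives $\phi:M_n\to A$ such that $\psi:=\phi(\cdot)\otimes1$ satisfies the commutator estimate and $e:=1-\phi(1)$ satisfies $d_\tau(e)<d_\tau(a_1)$.
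Let $\delta>0$.
By Lemma \ref{lem:Standard} (ii), we can choose $k$ and $x\in\Cu(B)$ as in \eqref{eq:BD} such that $k[(e-\delta)_+]\leq k[a_1]$.
Moving the multiplicity $k$ from one tensor factor to the other and back, we get
\begin{align*}
[(e-\delta)_+\otimes1]&\leq[(e-\delta)_+]\otimes kx=k[(e-\delta)_+]\otimes x\\
&\leq k[a_1]\otimes x=[a_1]\otimes kx\\
&\leq CN[a_1\otimes b_0]\leq[a_0\otimes b_0]\leq[z].
\end{align*}
Since $\delta$ was arbitrary, $1-\psi(1)=e\otimes1\precsim z$.
\end{proof}

This may be compared with \cite[Theorem 5.1]{AGJP}, where one factor is assumed to be tracially $\JS$-absorbing.
Here neither factor need be.

\begin{cor}
\label{cor:Square}
Let $A$ be simple, separable, unital, nuclear and infinite dimensional, with at most one trace.
If $A$ satisfies one of {\rm(a)--(e)} of Theorem \ref{thm:Main}, then $A\otimes A$ is $\JS$-stable.
\end{cor}

\begin{proof}
If $A$ has no trace then it is not stably finite.
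So $A\otimes A$ is a Kirchberg algebra by \cite[Theorem 4.1.10]{Ro:book}, and is therefore $\JS$-stable.
Otherwise, let $\tau$ be the trace.
By Theorem \ref{thm:Tensor}, we need only check that each of (a), (c) and (d) implies (e).

(a): Let $A$ have $r$-comparison, where $r\in\N$.
Given $k$, take $\phi$ from Lemma \ref{lem:Standard} (i) with $\epsilon=1/2$, and put $x:=(2r+2)[\phi(e_{11})]$.
Then $r+1<d_\tau(kx)\leq2r+2$, so $[1]\leq kx\leq(3r+3)[1]$.

(c), (d): For every power $k$ of $2$, there is $x$ with $kx\leq[1]\leq(k+1)x$, by Zhang's halving theorem \cite{Zh} and by \cite[Lemma 4.2]{Ro:Z} respectively.
Then $[1]\leq(k+1)x\leq2[1]$.
\end{proof}

\section{Sufficient conditions for asymptotically inner flip}
\label{sec:Suff}

We use the theorem of Dadarlat and Winter that any two unital $*$-homomorphisms $\JS\to\JS$ are asymptotically unitarily equivalent \cite[Theorem 2.2]{DW}.
Since $\JS\otimes\JS\cong\JS$, it shows in particular that $\JS$ has asymptotically inner flip.

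\begin{prop}
\label{prop:Transfer}
Let $A$ be a separable unital C*-algebra such that $A\otimes A$ is $\JS$-stable.
Then $A$ has approximately (respectively asymptotically) inner flip if and only if $A\otimes\JS$ does.
\end{prop}

\begin{proof}
Both properties pass to tensor products, which gives the forward direction.
For the converse, write $\sim$ for approximate (respectively asymptotic) unitary equivalence.
Put $P:=A\otimes A$, identify $(A\otimes\JS)^{\otimes2}$ with $P\otimes\JS\otimes\JS$, and let $\iota:P\to P\otimes\JS\otimes\JS$ be the first factor embedding.
Since $P$ has $\JS$ as a tensor factor, the Dadarlat--Winter theorem gives an isomorphism $\theta$ with $\iota\sim\theta$.
Let $\sigma$ and $\sigma'$ be the flips of $A$ and $A\otimes\JS$.
If $\sigma'\sim\id$, then
\[ \theta\circ\sigma\sim\iota\circ\sigma=\sigma'\circ\iota\sim\iota\sim\theta. \]
Applying $\theta^{-1}$ gives $\sigma\sim\id$.
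\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Each of (i)--(iv) implies that $A$ is simple and nuclear with at most one trace (for (i) and (ii), by \cite{ER}), so assume this.
If $A$ is a matrix algebra, all four conditions hold.
Otherwise $A\otimes A$ is $\JS$-stable by Corollary \ref{cor:Square}, and hence classifiable.
The algebra $A\otimes\JS$ is classifiable and has the same K-groups and traces as $A$.
By Proposition \ref{prop:Transfer}, conditions (i)--(iv) are therefore the four conditions of Theorem \ref{thm:Known} for $B=A\otimes\JS$.
\end{proof}

\section{Stably finite examples}
\label{sec:Finite}

Throughout this section, $B$ is a unital C*-algebra stably isomorphic to an algebra $\mathcal E_{\sn,1,\sm}$ from \eqref{eq:Algebras}, and $\tau_B$ is its trace.
We prove the following.

\begin{thm}
\label{thm:Finite}
Let $r>0$.
There are simple, separable, unital ASH algebras $A$ and $A'$, with $A\otimes\JS\cong A'\otimes\JS\cong B$, such that:
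\begin{enumerate}
\item $A$ has finite radius of comparison but does not have $r$-comparison;
\item there is $b\in A'_+$ with $1\otimes b\not\precsim b\otimes1$ in $A'\otimes A'$.
\end{enumerate}
\end{thm}

In this section, all $*$-homomorphisms are unital.
The letter $Y$ always stands for a space of the form
\[ Y=[0,1]\times\CP^{M_1}\times\cdots\times\CP^{M_n}\qquad(n\geq0), \]
and $L_i$ is the tautological line bundle of the $i$-th projective factor.
Let $g_d:Y\to Y$ fix the first coordinate and raise all homogeneous coordinates to the power $d$, so that $g_d^*L_i\cong L_i^{\otimes d}$.

A \textbf{$Y$-representation} of a C*-algebra $D$ is a $*$-homomorphism $\rho:D\to\End(U)$, where $\End(U)$ is the algebra of continuous endomorphisms of a Hermitian vector bundle $U$ over $Y$.
Put $\dim\rho:=\rank U$.
A finite dimensional representation $\pi$ is regarded as a constant $Y$-representation, and $\pi\otimes V$ means $\pi(\cdot)\otimes1_V$.
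We write $k\rho$ and $kV$ for $k$-fold direct sums.
We write $\rho\simeq\rho'$ if, after a unitary identification of their bundles, $\rho$ and $\rho'$ are homotopic.
This equivalence relation respects direct sums, pull-backs, and tensoring with bundles.

\begin{lemma}
\label{lem:Divide}
Given $Y$ and $k\in\N$, there is $d\in\N$ with the following property.
If $V$ is a bundle over $Y$ whose rank is a multiple of $k$ and at least $k\dim Y$, then $g_d^*V\cong kW$ for some bundle $W$.
\end{lemma}

\begin{proof}
We have $K^0(Y)=\Z[t_1,\dots,t_n]/(t_i^{M_i+1})$, where $t_i=[L_i]-1$, and $g_d^*t_i=(1+t_i)^d-1$.
Take $d:=k\cdot M!$, where $M\geq M_i$ for all $i$.
Then $k$ divides $\binom dj=\frac dj\binom{d-1}{j-1}$ for $1\leq j\leq M$.
So $[g_d^*V]=kw$ for a class $w$ of rank at least $\dim Y$.
In this range of ranks, every class is represented by a bundle, unique up to isomorphism \cite{Hu}.
\end{proof}

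We next fix a presentation of $B$.
For recursive subhomogeneous (RSH) algebras, see \cite{Ph}.

\begin{lemma}
\label{lem:Model}
$B$ is the closure of an increasing union of unital RSH subalgebras $C_1\subset C_2\subset\cdots$, of topological dimension at most $3$, which admit surjections
\[ C_i\to C([0,1],M_{N_i}),\qquad c\mapsto(\lambda_i^t(c))_{t\in[0,1]}, \]
such that, with $\lambda_i:=\lambda_i^0$:
\begin{enumerate}
\item $\lambda_{i+1}|_{C_i}\simeq k_i\lambda_i$ for an integer $k_i\geq2$;
\item the projection onto $C_i$ from
\[ C_i^+:=\{(c,f)\in C_i\oplus C([0,1],M_{N_i})\mid f(0)=\lambda_i(c)\} \]
is homotopic to an injective $*$-homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(K_0(B),[1])\cong(\Q_{\sn'},1)$ for some supernatural number $\sn'$.

Suppose first that $\sn'$ is finite.
Then $\sm=1$ and $B\cong M_{\sn'}(\JS)$.
Take $C_i:=M_{\sn'}(Z_{p_i,q_i})$, using the system of prime dimension drop algebras in \cite[Proposition 2.5]{JS}, in which $p_iq_i$ properly divides $p_{i+1}q_{i+1}$.
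Let $\lambda_i^t$ be evaluation at $(1+t)/3$.
An interior evaluation of $Z_{p,q}$ is homotopic both to $q$ copies of the $p$-dimensional endpoint representation and to $p$ copies of the $q$-dimensional one.
As $p$ and $q$ are coprime, any two representations of the same finite dimension are homotopic, and (i) follows.
The algebra $C_i^+$ consists of functions on $[0,1]$ with an arc attached at $1/3$.
For (ii), compose these functions with a path from $0$ to $1$ that runs out and back along the arc.

Now suppose that $\sn'=k_1k_2\cdots$ with all $k_i\geq2$.
Take a path connected compact metrizable space of dimension at most $3$ with $K^0=\Z$ and $K^1=\Q_\sm/\Z$, such as the suspension of an inverse limit of two-dimensional Moore spaces.
Attach an arc $[0,1]$ to it at the end $1$, and call the result $X$.
Put $N_i:=k_1\cdots k_{i-1}$ and $C_i:=C(X,M_{N_i})$, with connecting maps
\[ c\mapsto\mathrm{diag}(c,c(x_i),\dots,c(x_i)), \]
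where every tail of $(x_i)$ is dense in $X$.
The limit is a simple Goodearl algebra \cite{Go} with a unique trace and with the invariant of $B$.
It has finite nuclear dimension, so it is $\JS$-stable \cite{Wi:pure} and hence isomorphic to $B$.
Let $\lambda_i^t$ be evaluation at the point $t$ of the arc.
Then (i) holds because $X$ is path connected.
Passing to $C_i^+$ merely lengthens the arc, so (ii) holds too.
\end{proof}

By a \textbf{stage} over $(C_i,Y)$ we mean a triple $(D,q,\rho)$, consisting of a separable unital RSH algebra $D$, a $*$-homomorphism $q:D\to C_i$ and a $Y$-representation $\rho$ of $D$, such that:
\begin{itemize}
\item[(S1)] $q$ induces an isomorphism in K-theory;
\item[(S2)] $\rho\oplus((\lambda_i\circ q)\otimes W)\simeq j(\lambda_i\circ q)$ for some bundle $W$ and some $j\in\N$;
\item[(S3)] for some $i'\geq i$, the map $q:D\to C_{i'}$ is homotopic to an injective $*$-homomorphism.
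\end{itemize}
The map $q$ records the K-theory, while $\rho$ will carry the Euler class obstruction.

Stages arise as follows.
Suppose that we are given bundles $U\neq0$ and $W$ over $Y$, and a unitary identification $U\oplus(\C^{N_i}\otimes W)=Y\times\C^{jN_i}$.
Let $D$ be the algebra of triples
\[ (c,e,f)\in C_i\oplus\End(U)\oplus C([0,1]\times Y,M_{jN_i}) \]
such that
\begin{equation}
\label{eq:Block}
f(0,\cdot)=e\oplus(\lambda_i\otimes W)(c)\qquad\text{and}\qquad f(1,\cdot)=(j\lambda_i)(c).
\end{equation}
Set $q(c,e,f):=c$ and $\rho(c,e,f):=e$.

\begin{lemma}
\label{lem:Block}
This triple $(D,q,\rho)$ is a stage over $(C_i,Y)$.
\end{lemma}

\begin{proof}
The algebra $D$ is obtained from the RSH algebra $C_i\oplus\End(U)$ by one further pull-back, so it is RSH.
The map $q$ is onto.
Its kernel consists of those $f$ in the cone $C_0([0,1)\times Y,M_{jN_i})$ for which $f(0,\cdot)$ lies in the corner $\End(U)$.
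This is a full hereditary subalgebra of the cone, so its K-theory vanishes, and (S1) holds.
The coordinate $f$ is itself a homotopy as required in (S2).

For (S3), choose $i'$ with $N_{i'}\geq jN_i$, and write $N_{i'}=(j+j_0)N_i$.
By the Hahn--Mazurkiewicz theorem there is a continuous surjection $h:[0,1]\to[0,1]\times Y$ with $h(0)\in\{1\}\times Y$.
By Lemma \ref{lem:Model} (i), there is a path of representations of $D$ on $\C^{N_{i'}}$ from $\lambda_{i'}\circ q$ to $(j+j_0)(\lambda_i\circ q)$.
Continue it by the path
\[ (c,e,f)\mapsto f(h(t))\oplus(j_0\lambda_i)(c),\qquad t\in[0,1]. \]
Together with $q$, the whole path defines a $*$-homomorphism $D\to C_{i'}^+$ that lifts $q$.
It is injective, because $h$ is onto and $f$ determines $e$.
Now compose with the map in Lemma \ref{lem:Model} (ii).
\end{proof}

The next lemma is the inductive step.
It is important that $M$ may be chosen after $\pi$.

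\begin{lemma}
\label{lem:Step}
Let $(D,q,\rho)$ be a stage over $(C_i,Y)$, and let $\gamma:D\to C_{i'}$ be an injective $*$-homomorphism homotopic to $q$.
Let $F\subset D$ be a finite set of nonzero positive contractions, and let $0<\epsilon<1$.
Then $D$ has a nonzero finite dimensional representation $\pi$ with the following property.

For every $M\in\N$, there are $l>i'$, $d\in\N$, a stage $(D',q',\rho')$ over $(C_l,Y\times\CP^M)$ of the form \eqref{eq:Block}, and an injective $*$-homomorphism $\phi:D\to D'$, such that:
\begin{enumerate}
\item $q'\circ\phi=\gamma$;
\item $\rho'\circ\phi=g_d^*(\rho\oplus(\pi\otimes L))$, where $L$ is the tautological bundle of $\CP^M$;
\item for each $x\in F$, $\phi(x)$ is full in $D'$, and $|\tau(\phi(x))-\tau_B(\gamma(x))|\leq\epsilon$ for every trace $\tau$ on $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B$ is simple with a unique trace, we can choose $l>i'$ so that, for each $x\in F$, $\gamma(x)$ is full in $C_l$ and all traces of $C_l$ are within $\epsilon/2$ of $\tau_B$ at $\gamma(x)$.
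Put
\[ \nu:=\lambda_i\circ q,\qquad\mu:=\lambda_l\circ\gamma,\qquad k:=N_l/N_i. \]
Then $\mu\simeq k\nu$, by Lemma \ref{lem:Model} (i).
Let $W$ be as in (S2), which also shows that $\dim\rho=sN_i$ for an integer $s$.
Choose $p\in\N$ with $s/(s+p)\leq\epsilon/2$, and define
\[ \pi:=(k-1)s\,\nu\oplus p\,\mu. \]
Thus $\pi\simeq s'\nu$, where $s':=(k-1)s+kp$, and $\dim\rho+\dim\pi=(s+p)N_l$.

Let $M$ be given, and pull everything back to $Y':=Y\times\CP^M$.
Choose $L^\perp$ with $L\oplus L^\perp$ trivial.
Let $V$ be the sum of $W\oplus s'L^\perp$ and a trivial bundle, chosen so that $\rank V$ is a multiple of $k$ and at least $k\dim Y'$.
By (S2),
\[ \rho\oplus(\pi\otimes L)\oplus(\nu\otimes V)\simeq\big(k(s+p)+\rank V\big)\nu. \]
Lemma \ref{lem:Divide} gives $d$ and $W'$ with $g_d^*V\cong kW'$.
Let $\tilde\rho:=g_d^*(\rho\oplus(\pi\otimes L))$, and let $U'$ be its bundle.
Pulling back along $g_d$ and using $k\nu\simeq\mu$, we obtain
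\[ \tilde\rho\oplus(\mu\otimes W')\simeq j'\mu,\qquad j':=s+p+\rank W'. \]
So there are a unitary identification $U'\oplus(\C^{N_l}\otimes W')=Y'\times\C^{j'N_l}$ and a $*$-homomorphism
\[ H:D\to C([0,1]\times Y',M_{j'N_l}) \]
that equals $\tilde\rho\oplus(\mu\otimes W')$ at $0$ and $j'\mu$ at $1$.
Add constant copies of $\mu$ to $H$, enlarging $W'$ and $j'$ accordingly, until these copies occupy a proportion at least $1-\epsilon/2$ of the dimension.

Let $(D',q',\rho')$ be the stage that Lemma \ref{lem:Block} associates to $C_l$, $U'$, $W'$ and $j'$.
Since $\mu=\lambda_l\circ\gamma$, the triple
\[ \phi(x):=(\gamma(x),\tilde\rho(x),H(x)) \]
satisfies \eqref{eq:Block} for all $x\in D$.
The map $\phi$ is injective because $\gamma$ is, and (i) and (ii) hold by definition.

For (iii), let $\chi$ be an irreducible representation of $D'$.
Either $\chi$ factors through $C_l$, or it is a fibre of $\rho'$, or it is evaluation at a point of $(0,1)\times Y'$.
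In the last two cases, copies of $\mu$ occupy a proportion at least $1-\epsilon/2$ of $\chi\circ\phi$.
So in all cases, by the choice of $l$, $\chi(\phi(x))$ is nonzero and its normalized trace is within $\epsilon$ of $\tau_B(\gamma(x))$.
This proves (iii), since the extreme traces of a subhomogeneous algebra come from its irreducible representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
Start with $D_1:=C_1$, $q_1:=\id$, $Y_1:=[0,1]$ and $\rho_1:=(\lambda_1^t)_t$.
This is a stage, with $W=0$ and $j=1$.
Fix a positive contraction $b\in C_1$ with
\[ \lambda_1^0(b)=0\qquad\text{and}\qquad\lambda_1^1(b)=1, \]
and fix $R\in\N$ with $R\tau_B(b)>2(r+1)$.

Apply Lemma \ref{lem:Step} repeatedly.
This produces stages $(D_n,q_n,\rho_n)$, representations $\pi_n$ of $D_n$, spaces $Y_{n+1}=Y_n\times\CP^{M_n}$, and embeddings $D_n\to D_{n+1}$, which we treat as inclusions.
At the first step take $\gamma=\id$, $b\in F_1$ and $\epsilon_1\leq\tau_B(b)/2$.
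Let $\epsilon_n\to0$.
For each $n$, fix a countable dense subset $S_n$ of the positive norm one elements of $D_n$.
Choose the finite sets so that, for each $n$ and each $x\in S_n$, both $x$ and $(x-\frac12)_+$ lie in $F_{n'}$ for all large $n'$.
Put $r_n:=\dim\rho_n$.
The number $r_{n+1}=r_n+\dim\pi_n$ is known before $M_n$ is chosen, and we take
\[ M_n:=R\dim\pi_n\ \text{ for (i)},\qquad M_n:=r_{n+1}^2\ \text{ for (ii)}. \]
In either case, let $D$ be the inductive limit.

A nonzero ideal of $D$ meets some $D_n$, and so contains $(x-\frac12)_+$ for some $x\in S_n$.
This element is full by Lemma \ref{lem:Step} (iii), so $D$ is simple.
Each $D_n$ has a trace, hence so does $D$.
By Lemma \ref{lem:Step} (iii), this trace $\tau$ is unique and $\tau(b)\geq\tau_B(b)/2$.
By (S1) and Lemma \ref{lem:Step} (i), the maps $q_n$ induce an isomorphism $K_*(D)\cong K_*(B)$ preserving the class of the unit.
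It is compatible with the traces because $K_0(B)\subset\Q$.
Since $D$ is ASH, $D\otimes\JS$ is classifiable, and therefore $D\otimes\JS\cong B$.

We now describe the obstruction.
By Lemma \ref{lem:Step} (ii) and induction, there are positive integers $d_i$, depending on $n$, such that
\begin{equation}
\label{eq:Witness}
\rho_n|_{D_1}\cong\rho_1\oplus\bigoplus_{i<n}\pi_i|_{D_1}\otimes L_i^{\otimes d_i}.
\end{equation}
Write $Y_n=[0,1]\times P_n$, and let $\rho_n^t$ be the restriction of $\rho_n$ to $\{t\}\times P_n$.
We have $H^*(P_n)=\Z[x_1,\dots,x_{n-1}]/(x_i^{M_i+1})$, where $x_i=c_1(L_i)$.
Since $\lambda_1^0(b)=0$, the range of $\rho_n^0(b)$ is the bundle
\[ E_n\cong\bigoplus_{i<n}\beta_iL_i^{\otimes d_i},\qquad\beta_i:=\rank\pi_i(b)\leq\dim\pi_i. \]
We shall use the following observation.
\begin{itemize}
\item[($*$)] Let $a,a'\geq0$ and $z$ act on the sections of a bundle, with $\|a-z^*a'z\|<1$.
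If $\xi$ is a section of unit length with $a\xi=\xi$, then $(a')^{1/2}z\xi$ vanishes nowhere.
\end{itemize}

(i): Let $A:=D$, and suppose that $1\precsim b\otimes1_R$.
Then $\|1-z^*(b\otimes1_R)z\|<1$ for a column $z$ over some $D_n$.
By ($*$), applied to a constant section of the first summand in \eqref{eq:Witness}, the bundle $RE_n$ has a nowhere vanishing section.
But its Euler class $\prod_i(d_ix_i)^{R\beta_i}$ is nonzero, because $R\beta_i\leq M_i$.
Thus $1\not\precsim b\otimes1_R$, although $d_\tau(b\otimes1_R)\geq R\tau(b)>r+1$.
So $A$ does not have $r$-comparison.

A separable RSH algebra built from the algebras $C(X_s,M_{n_s})$ has radius of comparison at most $\max_s\dim(X_s)/(2n_s)$ \cite[Theorem 5.1]{To:comp}.
In $D_n$, the pieces that come from an algebra $C_i$ have dimension at most $3$.
The others have matrix size at least $r_n$ and dimension at most
\[ 1+\dim Y_n=2+2R(r_n-r_1)\leq2Rr_n. \]
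So every $D_n$ has radius of comparison at most $R$.
This bound passes to the limit $A$ by \cite[Propositions 3.2.3 and 3.2.4]{BRTTW}.

(ii): Let $A':=D$, and suppose that $1\otimes b\precsim b\otimes1$.
Then $\|1\otimes b-z^*(b\otimes1)z\|<1$ for some $n$ and some $z\in D_n\otimes D_n$.
Represent $D_n\otimes D_n$ over $P_n\times P_n$ by $\rho_n^0\otimes\rho_n^1$.
The element $1\otimes b$ acts as the identity on the trivial summand $\lambda_1^0\otimes\lambda_1^1$.
By ($*$), the range of $b\otimes1$ has a nowhere vanishing section.

By \eqref{eq:Witness}, this range is a sum of line bundles with first Chern classes
\[ d_ix_i+d_jx_j',\qquad1\leq i<n,\quad0\leq j<n. \]
Here $x_j'$ comes from the second copy of $P_n$, and the second term is absent when $j=0$.
At most $r_{h+1}^2=M_h$ of the summands have $\max(i,j)=h$.
Expand the product of these classes, selecting $x_i$ from a factor when $i\geq j$ and $x_j'$ otherwise.
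In the resulting monomial, $x_h$ and $x_h'$ have exponent at most $M_h$, so it is nonzero.
All coefficients in the expansion are nonnegative, so the Euler class is nonzero, which is a contradiction.
\end{proof}

\section{Infinite examples}
\label{sec:Infinite}

In the infinite case, the construction works for arbitrary K-theory.

\begin{thm}
\label{thm:Infinite}
Let $B$ be a unital Kirchberg algebra in the UCT class.
There is a simple, separable, unital, nuclear, properly infinite C*-algebra $A$ in the UCT class that is not purely infinite and satisfies $A\otimes\JS\cong B$.
\end{thm}

Choose a nonempty, second countable, locally compact Hausdorff space $\Omega$ with $K_*(C_0(\Omega))\cong K_*(B)$ \cite[Section 23.10]{Bl}.
Let $I$ be a countable set with a function $N:I\to\N$ that takes each value infinitely often.
For $i\in I$, let $\Delta_i$ be the cone over $\CP^{N(i)}$, with its base at height $0$ and its vertex at height $1$.
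Put
\[ X:=\Omega\times\prod_{i\in I}\Delta_i\qquad\text{and}\qquad C:=C_0(X). \]
The product of the cones is compact and contractible, so $K_*(C)\cong K_*(B)$.

Choose a sequence $(z_j)$ in $X$ all of whose tails are dense, and finite sets $S_1\subset S_2\subset\cdots$ with union $I$.
Choose $\kappa(j)\in I$ such that $N(\kappa(j))$ is strictly increasing and
\begin{equation}
\label{eq:Capacity}
N(\kappa(j))\geq2\Big(1+\sum_{i\in S_j}N(i)\Big).
\end{equation}
A \textbf{letter} is a pair $e=(j,s)$ with $j\in\N$ and $s\in\{\frac13,\frac23\}$.
For each letter choose an injection $\theta_e:I\to I$ with $N\circ\theta_e=N$, in such a way that the ranges are pairwise disjoint and contain no $\kappa(j)$.
To $e=(j,s)$ we attach the following data.
\begin{itemize}
\item A map $r_e:X\to X$. The $\Omega$-coordinate of $r_e(x)$ and its coordinates in $S_j$ are those of $z_j$, and $r_e(x)_i:=x_{\theta_e(i)}$ for $i\notin S_j$.
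\item The open set $U_e$ of points $x$ such that $x_{\kappa(j)}$ does not have height $s$.
\item A Hermitian line bundle $\Lambda_e$ over $U_e$, pulled back from the coordinate $\kappa(j)$. Below height $s$ it is the tautological bundle of $\CP^{N(\kappa(j))}$, and above height $s$ it is trivial.
\end{itemize}
By the choice of $z_j$ and $S_j$, for each nonempty open $O\subset X$ there are infinitely many $j$ such that
\begin{equation}
\label{eq:Dense}
r_{(j,1/3)}(X)\cup r_{(j,2/3)}(X)\subset O.
\end{equation}

Let $E_e$ be the Hilbert $C$-module of $C_0$-sections of $\Lambda_e$ over $U_e$, with left action $c\cdot\xi:=(c\circ r_e)\xi$.
Put $E_j:=E_{(j,1/3)}\oplus E_{(j,2/3)}$ and $E:=\bigoplus_jE_j$.
Then $E$ is full, and the left action is nondegenerate and, by \eqref{eq:Dense}, injective.
Let $\mathcal T$ be the Toeplitz--Pimsner algebra of $E$.
It is generated by $C$ and the creation operators $T_\xi$ on the Fock module $\bigoplus_{n\geq0}E^{\otimes n}$, and these satisfy $T_\xi^*T_\eta=\langle\xi,\eta\rangle$ and $cT_\xi=T_{c\cdot\xi}$.
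The algebra $\mathcal T$ is separable and nuclear \cite[Theorem 7.2]{Ka}, and the inclusion $C\to\mathcal T$ is a KK-equivalence \cite[Theorem 4.4]{Pi}.

\begin{lemma}
\label{lem:Frames}
Let $h\in C_+$, $j\in\N$ and $n\geq N(\kappa(j))$.
There is a $2n\times n$ matrix $W$ with entries in $\{T_\xi\mid\xi\in E_j\}$ such that $W^*W=h\otimes1_n$.
\end{lemma}

\begin{proof}
A bundle of rank $2n$ over a finite complex of dimension at most $2n$ has $n$ orthonormal sections \cite{Hu}.
Hence so does $2n\Lambda_{(j,s)}$, for both values of $s$.
Write $1=f_{1/3}+f_{2/3}$, where $f_s\geq0$ is a continuous function of the height of $x_{\kappa(j)}$ that vanishes near $s$.
Multiply the sections by $(hf_s)^{1/2}$ and sum over $s$ to get the columns of $W$.
\end{proof}

\begin{lemma}
\label{lem:Simple}
$\mathcal T$ is simple.
\end{lemma}

\begin{proof}
Let $J$ be an ideal and $0\neq x\in J_+$.
There is a vector $\zeta$ in some $E^{\otimes n}$ with $c:=\langle\zeta,x\zeta\rangle\neq0$, and we may assume that $\|c\|>1$.
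The compression of $y:=T_\zeta^*xT_\zeta\in J$ to $E^{\otimes0}=C$ is $c$.

The algebra $\mathcal T$ is the closed span of $C$ and the operators $T_\eta T_{\eta'}^*$, where $\eta,\eta'$ are elementary tensors of vectors from the modules $E_j$, not both of length zero.
The compression kills these operators.
So, given $\epsilon>0$, there is a finite sum $y_1$ of them with $\|y-c-y_1\|<\epsilon$.
Choose $j$ that satisfies \eqref{eq:Dense} for $O=\{c>1\}$ and does not occur in $y_1$.
Then $T_\xi^*y_1T_\xi=0$ for $\xi\in E_j$, and $c$ acts on $E_j$ as an operator $\geq1$.

Let $h\in C$ be a positive contraction.
Apply the inverse square root of this operator to a column from Lemma \ref{lem:Frames}.
We get finitely many $\xi_a\in E_j$ with
\[ \sum_aT_{\xi_a}^*cT_{\xi_a}=h\qquad\text{and}\qquad\sum_aT_{\xi_a}^*T_{\xi_a}\leq1. \]
Then $\|h-\sum_aT_{\xi_a}^*yT_{\xi_a}\|<\epsilon$.
Hence $C\subset J$, and since $T_\xi^*T_\xi\in C$ for all $\xi$, $J=\mathcal T$.
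\end{proof}

\begin{lemma}
\label{lem:Projection}
$\mathcal T\otimes\mathcal K$ contains a nonzero properly infinite projection.
\end{lemma}

\begin{proof}
We use the scaling element argument of Blackadar and Cuntz \cite{BC}.
Let $h\in C$ be a positive contraction that equals $1$ on a nonempty open set $O$.
Take four values of $j$ satisfying \eqref{eq:Dense}, and let $W_1,\dots,W_4$ be the corresponding matrices from Lemma \ref{lem:Frames}, for a common $n$.
In $M_{2n}(\mathcal T)$, put $v_1:=(W_1\ W_2)$, $v_2:=(W_3\ W_4)$ and $H:=h\otimes1_{2n}$.
Then
\[ v_a^*v_{a'}=\delta_{a,a'}H\qquad\text{and}\qquad Hv_a=v_a. \]
In particular, $2[H]\leq[H]$.
Also, $u:=v_1+(1-H)^{1/2}$ is an isometry in the unitization.
The projection $p:=1-uu^*$ lies in the hereditary subalgebra generated by $H$, so $p\precsim H$.
Since $u^*v_2=0$, we have $v_2v_2^*\leq p$, so $H\precsim p$.
Thus $p\neq0$ and $p\oplus p\precsim p$.
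\end{proof}

The counting in the next proof follows the pattern of \cite{Ro:finite}.

\begin{lemma}
\label{lem:NotPI}
$\mathcal T$ is not purely infinite.
\end{lemma}

\begin{proof}
For nonempty words $w$ in the letters, define recursively
\[ U_{ew}:=U_e\cap r_e^{-1}(U_w)\qquad\text{and}\qquad\Lambda_{ew}:=\Lambda_e\otimes r_e^*\Lambda_w. \]
The Fock module is the direct sum of $C$ and the modules of $C_0$-sections of the bundles $\Lambda_w$.
Fix $\omega\in\Omega$, and let
\[ P:=\{\omega\}\times\prod_i\CP^{N(i)}\subset X \]
be the product of the bases.
Its \v Cech cohomology is $\Z[x_i\mid i\in I]/(x_i^{N(i)+1})$, where $x_i$ is the first Chern class of the $i$-th tautological bundle.

Each tensor factor of $\Lambda_w$ is pulled back along a map from $X$ to a cone, and this map is either constant or a coordinate projection.
Hence $U_w$ is either empty or contains $P$.
In the second case, $c_1(\Lambda_w|_P)$ is a sum of classes $x_i$, one for each factor pulled back along a coordinate projection.

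Define $t(w)\in I$ as follows. For $e=(j,s)$, put $t(e):=\kappa(j)$ and
\[ t(ew):=\begin{cases}\kappa(j),&t(w)\in S_j;\\ \theta_e(t(w)),&t(w)\notin S_j.\end{cases} \]
By induction, some factor of $\Lambda_w$ is pulled back along the projection onto the coordinate $t(w)$.

We claim that, for every $i\in I$, at most $N(i)$ words have $t(w)=i$.
It suffices to prove this for words of length at most $n$, by induction on $n$.
If $i=\theta_e(i')$, these words have the form $ew'$ with $t(w')=i'$, and there are at most $N(i')=N(i)$ of them.
If $i=\kappa(j)$, they have the form $e$ or $ew'$ with $e=(j,s)$ and $t(w')\in S_j$, and \eqref{eq:Capacity} gives the bound.
No other $i$ is a value of $t$.

Let $G$ be a finite set of words with $U_w\neq\emptyset$.
The Euler class of $\bigoplus_{w\in G}\Lambda_w|_P$ is a polynomial with nonnegative coefficients in which $\prod_{w\in G}x_{t(w)}$ occurs.
This monomial is nonzero by the claim.
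So the bundle has no nowhere vanishing section.

Finally, choose $a,b\in C_+$ with $a|_P=1$, $b|_P=0$ and $b\neq0$.
If $\mathcal T$ were purely infinite, there would be $z\in\mathcal T$ with $\|a-z^*bz\|<1$.
Restrict the Fock module to $P$, and let $\xi$ be the unit of its summand $C(P)$.
As in ($*$), $b^{1/2}z\xi$ vanishes nowhere on $P$.
Its component in $C(P)$ is zero, because $b|_P=0$.
As $P$ is compact, finitely many of its other components already have no common zero.
This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Infinite}]
By Lemmas \ref{lem:Simple} and \ref{lem:Projection} and \cite{Cu}, every element of $K_0(\mathcal T)\cong K_0(B)$ is the class of a nonzero properly infinite projection in $\mathcal T\otimes\mathcal K$.
Let $p$ be such a projection representing $[1_B]$, and put $A:=p(\mathcal T\otimes\mathcal K)p$.
This algebra is stably isomorphic to $\mathcal T$.
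So it is simple, nuclear, in the UCT class and, by Lemma \ref{lem:NotPI}, not purely infinite.
The algebra $A\otimes\JS$ is classifiable and traceless, with the same $(K_0,[1],K_1)$ as $B$.
Hence $A\otimes\JS\cong B$.
\end{proof}

\section{Tensor square roots of strongly self-absorbing algebras}
\label{sec:Roots}

\begin{proof}[Proof of Theorem \ref{thm:Examples}]
By Theorem \ref{thm:Known}, $B$ is either stably isomorphic to some $\mathcal E_{\sn,1,\sm}$ or a Kirchberg algebra.

(i): Take $A$ from Theorem \ref{thm:Finite} or Theorem \ref{thm:Infinite} accordingly.
In the first case $A$ fails strict comparison, and in the second it is infinite but not purely infinite.
In neither case is it $\JS$-stable \cite{Ro:Z}.
It satisfies (a) or (b) of Theorem \ref{thm:Main}, as well as (iv), and it is infinite dimensional.
So its flip is asymptotically inner, and
\[ A\otimes A\cong A\otimes A\otimes\JS\otimes\JS\cong B\otimes B. \]

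(ii): Take $A'$ and $b$ from Theorem \ref{thm:Finite}.
An approximately inner flip would make $1\otimes b$ and $b\otimes1$ Cuntz equivalent.
\end{proof}

The strongly self-absorbing C*-algebras in the UCT class are $\JS$, $\mathcal O_2$, $\mathcal O_\infty$, the UHF algebras of infinite type, and the tensor products of these UHF algebras with $\mathcal O_\infty$ \cite{TW,TWW}.
Each is classifiable, has approximately inner flip, and is isomorphic to its tensor square.
Theorem \ref{thm:Examples} (i) therefore gives the following answer to \cite[Question 2.4]{Ti}.

\begin{cor}
Every strongly self-absorbing C*-algebra $\mathcal D$ in the UCT class is isomorphic to $A\otimes A$ for some C*-algebra $A$ that is not $\JS$-stable.
If $\mathcal D$ is finite, there are infinitely many pairwise non-isomorphic such $A$, distinguished by their radii of comparison.
\end{cor}

\begin{remark}
Take $B=\JS$ in Theorem \ref{thm:Examples}.
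Then $\JS$, $A$ and $A'$ are simple unital ASH algebras with the same Elliott invariant: each has a unique trace, $(K_0,K_0^+,[1])=(\Z,\Z_+,1)$ and $K_1=0$.
The algebra $A$ is not isomorphic to $\JS$, although $A\otimes A$ is.
By Proposition \ref{prop:Transfer}, $A'\otimes A'$ is not even $\JS$-stable, so the divisibility hypothesis cannot be dropped from Theorem \ref{thm:Tensor} either.
\end{remark}

\end{document}
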